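\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\GL}{\mathcal{GL}}
\newcommand{\SG}{\mathfrak S_\Omega}
\newcommand{\Lb}{\overline L}
\newcommand{\Vb}{\overline V}
\newcommand{\ft}{\mathfrak t}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Which gap labels occur on decorated graphs]{Refined Gap Labelling and the Dry Ten Martini Problem for Metric and Discrete Decorated Graphs}
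\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Band and Sofer proved that the gap labels of a uniquely ergodic decorated $\Z$-graph lie in a rescaled Schwartzman group. We ask which elements of this group occur.

For every ergodic subshift we confine the labels to a subset of the group, defined by a cut-and-paste inequality. For some strictly ergodic subshifts this excludes a dense set of labels, whatever the decorations are.

For Sturmian subshifts we determine the gap labels exactly, for every irrational frequency and every pair of tiles. Away from the jumps of the integrated density of states, a gap is closed if and only if the two transfer matrices have the form $\pm e^{-\alpha X}$ and $\pm e^{(1-\alpha)X}$. In particular, a Sturmian comb with spacing $L$ and teeth of length $\ell$ has all its gaps open if and only if $L/\ell\notin\Q+\alpha\Q$. The method also gives a short new proof that all gaps of the Sturmian Hamiltonians are open.
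\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the set of values which the integrated density of states (IDS) of an aperiodic graph takes on its spectral gaps. These values are the \emph{gap labels}. A gap labelling theorem (GLT) confines them to a countable group determined by the dynamics. The dry ten Martini problem asks which elements of that group are attained.

In one dimension, a GLT can be obtained from $K$-theory \cite{BBG} or from Johnson's use of the Schwartzman homomorphism \cite{Jo,DF}; see \cite{LW,BFS} for operators on strips. Band and Sofer \cite{BS1} carried the second approach over to metric and discrete decorated $\Z$-graphs. They also observed that jumps of the IDS make some of the predicted labels unattainable, and they computed the sizes of these jumps for Sturmian combs.

Less is known in the converse direction. For Sturmian Hamiltonians on $\Z$ all labels occur. This is due to Raymond for large coupling \cite{Ra} and to Damanik, Gorodetski and Yessen for the Fibonacci frequency \cite{DGY}. Band, Beckus and Loewy \cite{BBL} proved the general case by a detailed combinatorial analysis of the periodic approximants. Sofer's thesis \cite{So} extends that analysis to discrete Sturmian decorated graphs and finds the labels of discrete combs. A solution for Sturmian metric decorated graphs is announced in \cite{BS1,BS2}. We have not seen it, and it may overlap with Corollaries~\ref{cor:metric} and~\ref{cor:comb}.

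We improve the GLT of \cite{BS1} in two ways. For general subshifts we replace the Schwartzman group by a subset, which can be much smaller, and we drop both unique ergodicity and the special shape of the graph. For Sturmian subshifts we replace the inclusion by an equality, valid for any two tiles with one terminal on each side. This second result does not use \cite{BBL}. Its starting point is that, in the universal cover of $SL(2,\R)$, every admissible label can be turned into the label zero by a change of lifts. If that gap is closed, then at each step of the Euclidean algorithm the two renormalized transfer maps push all points in opposite directions. An argument modelled on H\"older's theorem on groups acting freely on the line (see \cite{Gh}) then forces them to commute.

After the necessary definitions, the results are stated in Subsection~\ref{ss:main}. Section~\ref{s:GLT} proves the refined GLT. Section~\ref{s:rot} contains the argument just described, and Section~\ref{s:Sturm} applies it to graphs. Section~\ref{s:dec} treats decorated graphs and combs. Two preliminary statements are proved in the appendices.

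\subsection{Dynamics}

Let $\A$ be a finite alphabet, $T$ the left shift on $\A^\Z$, and $\Omega\subset\A^\Z$ a subshift with an ergodic probability measure $\mu$. Passing to the support of $\mu$, we assume that every word occurring in $\Omega$ has positive measure. We write $\nu_a$ for the frequency of the letter $a$, and $\omega[0,n)$ for the word $\omega_0\dots\omega_{n-1}$.

For irrational $\alpha\in(0,1)$, the \emph{Sturmian subshift} $\Omega_\alpha\subset\{0,1\}^\Z$ is the closure of the set of sequences $\chi_{[1-\alpha,1)}(n\alpha+\theta\bmod1)$. It is minimal and uniquely ergodic, with $\nu_1=\alpha$. It is also \emph{balanced}: the number of ones in a word of length $n$ differs from $n\alpha$ by less than $1$.

\subsection{Tiling graphs and decorated $\Z$-graphs}

A \emph{tile of width $w$} is a compact metric graph without isolated vertices, together with a bounded real potential $q$ and $2w$ distinct marked vertices. These are the $w$ left and $w$ right \emph{terminals}. Tiles of width one are assumed connected; they are the tiles of \cite{BS2}, with potentials added.

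Fix tiles $(\Gamma_a)_{a\in\A}$ of a common width. The graph $\Gamma_\omega$ is formed from copies of the tiles $\Gamma_{\omega_n}$ by identifying the right terminals of each copy with the left terminals of the next. A finite word $W$ defines a compact graph $\Gamma_W$ in the same way. The operator $H_\omega$ is $-d^2/dx^2+q$ on $\Gamma_\omega$ with Kirchhoff conditions. The mean length of a tile is $\Lb=\sum_a\nu_a|\Gamma_a|$.

The metric \emph{decorated $\Z$-graphs} of \cite{BS1} are the following case, with $w=1$ and $q=0$. The tile $\Gamma_a$ consists of a connected compact graph (the \emph{decoration}, possibly a point) and a horizontal edge of length $L$ attached at its \emph{base vertex}. The terminals are the two ends of this edge, the left one being the base. In a \emph{Sturmian comb}, decoration $0$ is a point and decoration $1$ is a pendant edge (a \emph{tooth}) of length $\ell$.

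\subsection{Integrated density of states (IDS)}

Let $n_W(E)$ be the number of eigenvalues $\le E$ on $\Gamma_W$, with Dirichlet conditions at the $2w$ outer terminals. Cutting at a junction imposes $w$ linear conditions on the form domain, so
\begin{equation}\label{eq:add}
0\le n_{UV}(E)-n_U(E)-n_V(E)\le w .
\end{equation}
The next statement is standard, and Appendix~\ref{a:IDS} recalls its proof.

\begin{prop}\label{p:IDS}
For almost every $\omega$, the functions $n_{\omega[0,j)}(E)/(j\Lb)$ converge locally uniformly in $E$ to a nondecreasing right-continuous function $N(E)$, independent of $\omega$. Moreover, $\Spec(H_\omega)$ equals the set $\Sigma$ of energies near which $N$ is not constant.
\end{prop}

Other boundary conditions give the same $N$, so this is the IDS of \cite{BS1}. The set of gap labels is $\GL(N)=N(\R\setminus\Sigma)$. We write $N(E-)$ for the left limit of $N$ at $E$.

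\subsection{The Schwartzman group and widths}

For a subshift, the Schwartzman group is $\SG=\{\int g\,d\mu:g\in C(\Omega,\Z)\}$, see \cite[Thm.~7.1]{DF}. It equals $\Z+\alpha\Z$ for $\Omega_\alpha$.

We regard a function $g:\A^R\to\Z$ also as the function $\omega\mapsto g(\omega[0,R))$. A word $W$ is \emph{$R$-admissible} if every subword of length $R$ of the periodic sequence $W^\infty$ occurs in $\Omega$. We then write $g\langle W\rangle$ for the sum of $g$ over one period of $W^\infty$. For a finite family $\W$ of such words, $g\langle\W\rangle$ is the sum of the numbers $g\langle W\rangle$.

\begin{defn}
The function $g:\A^R\to\Z$ has \emph{width at most $w$} if
\begin{equation}\label{eq:width}
|g\langle\W\rangle-g\langle\W'\rangle|\le rw
\end{equation}
whenever $\W$ and $\W'$ are families of $R$-admissible words obtained by concatenating the same list of $r$ words in two ways, each entry of the list being used once. We denote by $\SG^{(w)}$ the set of integrals $\int g\,d\mu$ of such functions, over all $R$.
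\end{defn}

The sets $\SG^{(w)}$ depend only on $(\Omega,\mu)$. They increase to $\SG$, because a cut affects at most $R-1$ subwords of length $R$. Functions of a single letter have width zero.

\subsection{Transfer matrices}

Suppose that $w=1$, and denote the terminals of a tile by $v^-$ and $v^+$. A \emph{solution} on the tile is a real continuous function with $-f''+qf=Ef$ on the edges, which satisfies the Kirchhoff condition at all vertices except $v^\pm$. Its \emph{Cauchy data} are $f^\pm=(f(v^\pm),\partial f(v^\pm))$. Here $\partial f(v^-)$ is the sum of the derivatives at $v^-$ pointing into the tile, and $\partial f(v^+)$ is minus the corresponding sum at $v^+$. Solutions on consecutive tiles fit together exactly when their Cauchy data agree at the junction. Let $\Lambda_a(E)$ be the space of all pairs $(f^-,f^+)$ for the tile $\Gamma_a$.

\begin{lem}\label{l:Cauchy}
The space $\Lambda_a(E)$ is a plane which depends continuously on $E\in\R$. It is either the graph of a matrix $A_a(E)\in SL(2,\R)$ or a product $\Lambda^-\times\Lambda^+$ of two lines. The second case occurs only for a closed discrete set of energies.
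\end{lem}

The proof is in Appendix~\ref{a:Cauchy}. For $\Omega=\Omega_\alpha$ we single out three kinds of energies.

\begin{defn}
An energy $E$ is \emph{opaque} if $\Lambda_0(E)$ or $\Lambda_1(E)$ is a product of lines. It is \emph{trapped} if one of the tiles carries a nonzero solution with zero Cauchy data. It is \emph{resonant} if it is not opaque and there is a real traceless matrix $X$ such that
\begin{equation}\label{eq:res}
A_0(E)=\pm e^{-\alpha X},\qquad A_1(E)=\pm e^{(1-\alpha)X},
\end{equation}
where the two signs are independent.
\end{defn}

Opaque and trapped energies form a discrete set. At a resonant energy the transfer matrices commute.

\subsection{Main results}\label{ss:main}

The first result sharpens \cite[Thm.~1.7]{BS1}, which gives the inclusion below with $\SG$ in place of $\SG^{(w)}$, for decorated graphs over uniquely ergodic subshifts.

\begin{thm}\label{t:GLT}
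For every subshift $\Omega$, every ergodic measure $\mu$ and all tiles of width $w$,
\[
\GL(N)\subset\frac1{\Lb}\,\SG^{(w)}\cap[0,\infty).
\]
\end{thm}

The improvement is strict already for codings of rotations, which were used in \cite{BSc} to produce labels outside $\Z+\alpha\Z$.

\begin{prop}\label{p:ex}
Let $0<\beta_1<\beta_2<\beta_3<1$ and $\alpha\in(0,1)$ be such that $1,\alpha,\beta_1,\beta_2,\beta_3$ are rationally independent. Put $I=[0,\beta_1)\cup[\beta_2,\beta_3)$, and let $\Omega$ be the minimal, uniquely ergodic subshift generated by the sequences $\chi_I(n\alpha+\theta\bmod 1)$. For $c\in\Z$ the set $c\beta_1+\Z+\alpha\Z$ lies in $\SG$, but it is disjoint from $\SG^{(w)}$ if $|c|>4w$.
\end{prop}

Thus over this subshift no choice of decorations puts $\Lb N$ in the dense set $5\beta_1+\Z+\alpha\Z$ on a gap. This is consistent with the generic opening of all gaps in \cite{ABD}, where the operator at a site may depend on arbitrarily many letters.

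Our second result describes the labels exactly in the Sturmian case. The set allowed by Theorem~\ref{t:GLT} is then
\[
\G=\frac1{\Lb}(\Z+\alpha\Z)\cap[0,\infty).
\]
Each nonzero element of $\G$ lies in one of the intervals $[N(E-),N(E)]$, and an interior point of such an interval is not a value of $N$. So only the endpoints need to be decided.

\begin{thm}\label{t:DTMP}
Let $\alpha\in(0,1)$ be irrational, let $\Omega=\Omega_\alpha$, and take any two tiles of width one. The IDS is continuous at every energy that is neither opaque nor trapped. For $E\in\R$ the following hold.
\begin{enumerate}
\item If $E$ is opaque, then both $N(E-)$ and $N(E)$ are gap labels.
\item If $E$ is resonant, then $N(E-)$ and $N(E)$ lie in $\G$, and neither is a gap label.
\item If $E$ is neither opaque nor resonant, and one of $N(E-)$, $N(E)$ lies in $\G$, then both do, and at least one of them is a gap label.
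\end{enumerate}
In particular, if there are no trapped energies, then
\begin{equation}\label{eq:exact}
\GL(N)=\G\setminus\Big(\bigcup_{E\text{ opaque}}\big(N(E-),N(E)\big)\ \cup\ \{N(E):E\text{ resonant}\}\Big).
\end{equation}
\end{thm}

The values in (1) are given by the finite formula \eqref{eq:opaque}. The two values in (3) differ only if $E$ is trapped, and Proposition~\ref{p:side} then decides which of them are labels. When the tiles are intervals, there are no opaque or trapped energies, and \eqref{eq:exact} solves the dry ten Martini problem for Sturmian potentials on the line, a class of operators studied in \cite{DFG}.

For a decorated graph, let $m_a(E)$ be the $m$-function of decoration $a$. It is the sum of the outgoing derivatives at the base of the solution on the decoration which equals $1$ at the base. It is meromorphic in $E$.

\begin{cor}\label{cor:metric}
For a metric Sturmian decorated $\Z$-graph, the opaque energies are the poles of $m_0$ and $m_1$. Any other energy is resonant if and only if it equals $k^2$ with $k>0$ and one of the following holds:
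\begin{enumerate}
\item[(R1)] $m_0=m_1$ and $2\cos kL-m_0\,k^{-1}\sin kL=\pm2\cos(\pi n\alpha)$ for some integer $n\ge1$;
\item[(R2)] $\sin kL=0$ and $(1-\alpha)m_0+\alpha m_1=0$.
\end{enumerate}
If some decoration has a Kirchhoff eigenfunction vanishing at its base, then $\GL(N)\ne\G$ for every $L$. Otherwise, provided that $m_0\not\equiv m_1$, we have $\GL(N)=\G$ for all but countably many $L$.
\end{cor}

\begin{cor}\label{cor:comb}
For a Sturmian comb put $c=\lfloor1/\alpha\rfloor$, $\kappa=(c+1)\alpha-1$ and $\kappa'=1-c\alpha$. For integers $i\ge0$ put $t_i=(i+\frac12)L/\ell$ and
\[
\gamma_i^-=\frac{\alpha i+\kappa\lceil ct_i\rceil+\kappa'\lceil(c+1)t_i\rceil}{L+\alpha\ell},\qquad
\gamma_i^+=\frac{\alpha(i+1)+\kappa\lfloor ct_i\rfloor+\kappa'\lfloor(c+1)t_i\rfloor}{L+\alpha\ell}.
\]
Then
\[
\GL(N)=\G\setminus\Big(\bigcup_{i\ge0}(\gamma_i^-,\gamma_i^+)\ \cup\ \Big\{\frac j\ell:\ j\in\Z,\ j\ge1,\ \frac{jL}\ell\in\Z+\alpha\Z\Big\}\Big).
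\]
In particular, $\GL(N)=\G$ if and only if $L/\ell\notin\Q+\alpha\Q$.
\end{cor}

If $L/\ell$ is an irrational element of $\Q+\alpha\Q$, the IDS is continuous and infinitely many labels are nevertheless missing. So jumps are not the only mechanism which closes gaps.

Finally, consider discrete decorated $\Z$-graphs with the normalized Laplacian, as in \cite{BS1}. Let $N^\Delta$ be their IDS and $\Vb$ the mean number of vertices of a decoration. The symbols $N$, $\Lb$ and $m_a$ refer to the metric graphs obtained by giving every edge length $1$.

\begin{cor}\label{cor:disc}
For discrete decorated $\Z$-graphs over any ergodic subshift,
\[
\GL(N^\Delta)=\{0,1\}\cup\Big(\frac{\Lb}{\Vb}\,\GL(N)\cap(0,1)\Big)\subset\frac1{\Vb}\,\SG^{(1)}.
\]
Suppose that $\Omega=\Omega_\alpha$ and $m_0\not\equiv m_1$. Then $N^\Delta$ has finitely many jumps, and all but finitely many elements of $\Vb^{-1}(\Z+\alpha\Z)\cap[0,1]$ outside the closed jump intervals are gap labels. There are no exceptions if $e^{i\pi\alpha}$ is transcendental, and in particular none if $\alpha$ is algebraic.
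\end{cor}

For subshifts other than $\Omega_\alpha$ we obtain only the necessary condition of Theorem~\ref{t:GLT}, and we do not claim that it is sufficient.

\section{Gap labelling for tiling graphs - Proof of Theorem~\ref{t:GLT}}\label{s:GLT}

We write $\ft$ for the form $\int|f'|^2+(q-E)|f|^2$ on the space $H^1$ of continuous Sobolev functions. The subspace $H^1_0$ consists of the functions vanishing at the outer terminals. The numbers $n_W(E)$ and $n_W(E-)$ are the nonpositive and the negative index of $\ft$ on $H^1_0(\Gamma_W)$.

\subsection{Reduction to a Jacobi matrix}

We use the Dirichlet-to-Neumann splitting, as in \cite{Fr}. Assume that $E$ is not a Dirichlet eigenvalue of any tile. For each $(x,y)\in\R^w\times\R^w$ there is then a unique solution on $\Gamma_a$ with the values $x$ and $y$ at the left and right terminals. Let $Q_a(x,y)$ be the value of $\ft$ on it. For $\omega\in\A^\Z$, let $J_\omega$ be the block Jacobi matrix on $\ell^2(\Z;\C^w)$ with the form $\sum_nQ_{\omega_n}(u_n,u_{n+1})$. Let $J_W$ be the analogous finite matrix, with $u=0$ at both ends of the word $W$.

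The space $H^1(\Gamma_\omega)$ is the $\ft$-orthogonal direct sum of two closed subspaces. The first consists of the functions vanishing at all terminals, and $\ft$ is boundedly invertible on it. The second consists of the functions which solve the equation inside every tile, and there $\ft$ is the form of $J_\omega$. Hence
\begin{equation}\label{eq:inv}
E\notin\Spec(H_\omega)\iff J_\omega\text{ is invertible}.
\end{equation}
The same splitting on $\Gamma_W$ gives
\begin{equation}\label{eq:split}
n_W(E)=\sum_i n_{W_i}(E)+\#\{\text{nonpositive eigenvalues of }J_W\},
\end{equation}
where $W_i$ runs over the letters of $W$.

\subsection{Proof of Theorem~\ref{t:GLT}}

The idea is to apply $K$-theoretic gap labelling to a subshift of finite type containing $\Omega$. One function $g$ then labels the gap both for $\Omega$ and for all nearby periodic sequences.

\begin{prop}\label{p:g}
Let $E\notin\Sigma$ be an energy which is not a Dirichlet eigenvalue of a tile. There are $R$ and $g:\A^R\to\Z$ such that $\Lb N(E)=\int g\,d\mu$ and
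\begin{equation}\label{eq:per}
\lim_{j\to\infty}\frac1j\,n_{W^j}(E)=g\langle W\rangle\qquad\text{for every $R$-admissible word }W.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step one: Enlarging the subshift.} Almost every $\omega$ contains all words of $\Omega$. By \eqref{eq:inv} we can fix such an $\omega$ and $c>0$ with $\|J_\omega u\|\ge c\|u\|$ for all $u$. Let $\Omega_R$ be the set of sequences all of whose subwords of length $R$ occur in $\Omega$.

Choose real functions $\chi_j$ on $\Z$, each supported in an interval of length $R/2$, with $\sum_j\chi_j^2=1$ and $\sum_j|\chi_j(n+1)-\chi_j(n)|^2=O(R^{-2})$. For $\omega'\in\Omega_R$, the vector $J_{\omega'}\chi_ju$ involves only a word that occurs in $\omega$. So $\|J_{\omega'}\chi_ju\|\ge c\|\chi_ju\|$. Summing the squares and commuting $J_{\omega'}$ with $\chi_j$ gives
\[
c\|u\|\le\|J_{\omega'}u\|+O(R^{-1})\|u\|.
\]
Thus for large $R$ the operators $J_{\omega'}$, $\omega'\in\Omega_R$, have uniformly bounded inverses.

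\emph{Step two: Labelling on $\Omega_R$.} These operators define an invertible self-adjoint element $J$ of $M_w(C(\Omega_R)\rtimes\Z)$. Its negative spectral projection $P$ belongs to the same algebra. Since $\Omega_R$ is totally disconnected, the Pimsner--Voiculescu sequence \cite{PV} shows that the natural map
\[
C(\Omega_R,\Z)=K_0(C(\Omega_R))\longrightarrow K_0(C(\Omega_R)\rtimes\Z)
\]
is onto; compare \cite{BBG}. Choose a preimage $g_0$ of $[P]$. Every invariant probability measure $\mu'$ on $\Omega_R$ defines a trace on the algebra, and so
\[
\int\tr P_{\omega'}(0,0)\,d\mu'(\omega')=\int g_0\,d\mu'.
\]
If $\mu'$ is ergodic, the eigenvalue distributions of the truncations of $J_{\omega'}$ converge almost surely to the density of states measure, which has no mass near $0$. The left side is therefore the limiting number of nonpositive eigenvalues per site.

Put $g(\omega')=g_0(\omega')+n_{\omega'_0}(E)$. By \eqref{eq:split}, $n_{\omega'[0,j)}(E)/j\to\int g\,d\mu'$ almost surely. After composing $g$ with a shift and increasing $R$, we may assume that it depends only on $\omega'[0,R)$. Now take for $\mu'$ the measure $\mu$, and then the invariant measure on the orbit of $W^\infty$.
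\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:GLT}]
Every gap contains an energy $E$ as in Proposition~\ref{p:g}. We check that the resulting function $g$ has width at most $w$. If an $R$-admissible word $W$ is the concatenation of $P_1,\dots,P_s$, then \eqref{eq:add} and \eqref{eq:per} give
\[
0\le g\langle W\rangle-\sum_{i=1}^sn_{P_i}(E)\le sw .
\]
Suppose that $\W$ and $\W'$ are both built from $P_1,\dots,P_r$. Summing over each family, we see that $g\langle\W\rangle$ and $g\langle\W'\rangle$ both lie in $\sum_{i=1}^rn_{P_i}(E)+[0,rw]$. This proves \eqref{eq:width}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:ex}}

Let $\omega_\theta$ be the coding of $\theta\in\R/\Z$, and put $\beta_0=0$. The measure $\mu$ is the image of Lebesgue measure.

Consider the sets of angles with a prescribed coding on $[-R,R]$. Their diameters tend to zero as $R\to\infty$. Otherwise two distinct angles would have codings that agree at all but finitely many places. A nontrivial rotation would then preserve $I$, which is impossible because its two arcs have different lengths. The letter $\omega_\theta(n)$ changes at $\theta=\beta_i-n\alpha$. Hence a half-open arc between two points of this form is a union of such sets for large $R$, and its length belongs to $\SG$. This gives $c\beta_1+\Z+\alpha\Z\subset\SG$.

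Now let $g:\A^R\to\Z$ have width at most $w$. The integer-valued step function $\theta\mapsto g(\omega_\theta)$ jumps only at the points $\beta_i-n\alpha$. Integration by parts gives
\[
\int g\,d\mu\in c_1\beta_1+c_2\beta_2+c_3\beta_3+\Z+\alpha\Z,
\]
where $-c_i$ is the sum of the jumps along the orbit of $\beta_i$.

For $i\in\{1,3\}$, let $\omega^{i,-}$ and $\omega^{i,+}$ be the limits of $\omega_\theta$ as $\theta\to\beta_i$ from the left and from the right. They differ only at position $0$, where they equal $1$ and $0$ respectively. Thus
\[
c_i=\sum_n\big(g(T^n\omega^{i,-})-g(T^n\omega^{i,+})\big).
\]
By minimality, the word of $\omega^{i,-}$ on $[-R,R]$ recurs centred at some position $s_i>2R$. Write $\omega^{i,-}[0,s_i)=1P_i$. Both $1P_i$ and $0P_i$ are $R$-admissible, and $g\langle1P_i\rangle-g\langle0P_i\rangle=c_i$.

The families $\{1P_1,0P_3\}$ and $\{0P_1,1P_3\}$ are built from the same four words $0,1,P_1,P_3$. Therefore $|c_1-c_3|\le4w$. By rational independence, an element of $c\beta_1+\Z+\alpha\Z$ has $c_1=c$ and $c_3=0$. \qed

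\section{Rotation numbers along Sturmian sequences}\label{s:rot}

\subsection{Lifted M\"obius maps}

Identify $x\in\R/\Z$ with the line spanned by $(\sin\pi x,\cos\pi x)$. Let $\widetilde G$ be the group of all lifts to $\R$ of the maps induced by $SL(2,\R)$. Its elements are increasing and commute with the integer translations, which form its centre. It is the universal cover of $SL(2,\R)$, so each of its elements has a trace. We write $\rot F=\lim F^n(0)/n$, and we compare maps pointwise.

We use three elementary facts.
\begin{enumerate}
\item[(F1)] An element other than $\id$ has at most two fixed points modulo $1$.
\item[(F2)] Two elements commute if and only if their images in $PSL(2,\R)$ lie in a common one-parameter subgroup.
\item[(F3)] If $F\ge\id$ and $\rot F<1$, then $F$ is not hyperbolic and $\tr F=2\cos(\pi\rot F)$.
\end{enumerate}
To see (F3), note that a hyperbolic element with rotation number zero moves points in both directions. An elliptic element is conjugate to the translation by $\rot F$. A parabolic element with rotation number zero lies in a unipotent one-parameter subgroup.

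Given $F_0,F_1\in\widetilde G$ and a word $W=W_1\dots W_n$, put $F_W=F_{W_n}\circ\dots\circ F_{W_1}$. Then $|F_{UV}(0)-F_U(0)-F_V(0)|<1$. By Appendix~\ref{a:IDS}, the rotation number
\[
\rho(F_0,F_1)=\lim_{n\to\infty}\frac1nF_{\omega[0,n)}(0)
\]
exists for all $\omega\in\Omega_\alpha$ and does not depend on $\omega$. It is continuous and nondecreasing in $F_0$ and $F_1$.

Adding integers $d_0,d_1$ to $F_0,F_1$ adds $(1-\alpha)d_0+\alpha d_1$ to $\rho$. Consequently, \emph{if $\rho\in\Z+\alpha\Z$, there is a unique change of lifts after which $\rho=0$}.

\subsection{The Euclidean algorithm}

Start with the words $(U_0,V_0)=(1,0)$ and the numbers $(\sigma_0,\tau_0)=(\alpha,1-\alpha)$. Define
\begin{equation}\label{eq:Euclid}
(U_{j+1},V_{j+1};\sigma_{j+1},\tau_{j+1})=
\begin{cases}
(U_j,\ U_jV_j;\ \sigma_j-\tau_j,\ \tau_j),&\sigma_j>\tau_j,\\
(V_jU_j,\ V_j;\ \sigma_j,\ \tau_j-\sigma_j),&\sigma_j<\tau_j.
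\end{cases}
\end{equation}
The ratio $\sigma_j/\tau_j$ is irrational. Hence both cases occur infinitely often, and $|U_j|,|V_j|\to\infty$.

Every $\omega\in\Omega_\alpha$ is a concatenation of the blocks $U_j$ and $V_j$, which occur with frequencies $\sigma_j$ and $\tau_j$ per letter. This is the classical recoding of Sturmian sequences \cite[Ch.~6]{Fo}: the rarer block is isolated, and merging it with the block before it gives a Sturmian sequence of blocks again.

Put $\phi_j=F_{U_j}$ and $\psi_j=F_{V_j}$. We call the pair $(F_0,F_1)$ \emph{positive} if there are $j$ and $x\in\R$ with
\[
\phi_j(x)>x\quad\text{and}\quad\psi_j(x)>x.
\]
We call it \emph{negative} if there are $j$ and $x$ satisfying both reverse inequalities. These are open conditions, akin to the criterion for mode-locking in \cite{BJ}. For a positive pair, every product of $\phi_j$ and $\psi_j$ maps $[x,\infty)$ into itself, so $\rho\ge0$. Likewise $\rho\le0$ for a negative pair.

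\subsection{Closed gaps force commutation}

\begin{thm}\label{t:rigid}
Suppose that $\rho(F_0,F_1)=0$ and that the pair is neither positive nor negative. Then there is a real traceless matrix $X$ such that $F_a=\exp((a-\alpha)X)$ in $\widetilde G$ for $a=0,1$.
\end{thm}

\begin{proof}
The hypothesis says that
\begin{equation}\label{eq:opp}
(\phi_j(x)-x)(\psi_j(x)-x)\le0\qquad\text{for all $j$ and $x$}.
\end{equation}
In the first three steps we assume that $F_0$ and $F_1$ do not commute, and derive a contradiction. All pairs $(\phi_j,\psi_j)$ generate the same group, so none of them commutes.

\emph{Step one: The two maps move in opposite directions.} Suppose that $\phi_j-\id$ takes both signs. By (F1), it changes sign at exactly two points modulo $1$. By \eqref{eq:opp} and continuity, $\psi_j$ fixes both points. The two maps then commute, which is excluded.

So $\phi_j-\id$ does not change sign, and its zeros are isolated. By \eqref{eq:opp}, $\psi_j-\id$ has the opposite weak sign. Each step of \eqref{eq:Euclid} keeps one of the two maps, so these signs do not depend on $j$. Conjugating by $x\mapsto-x$ if necessary, we obtain
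\[
\phi_j\ge\id,\qquad\eta_j:=\psi_j^{-1}\ge\id\qquad\text{for all }j.
\]

\emph{Step two: Their rotation numbers tend to zero.} The two cases of \eqref{eq:Euclid} read
\begin{equation}\label{eq:back}
(\phi_j,\eta_j)=(\phi_{j+1},\ \phi_{j+1}\eta_{j+1})\qquad\text{and}\qquad(\phi_j,\eta_j)=(\phi_{j+1}\eta_{j+1},\ \eta_{j+1}).
\end{equation}
Thus $\phi_0\eta_0$ is a product of copies of $\phi_j$ and $\eta_j$, without inverses. Both cases occur infinitely often, so each of the two maps appears at least $M_j$ times, where $M_j\to\infty$. All factors are increasing and at least $\id$, so deleting factors can only decrease the product. Hence $\phi_j^{M_j}\le\phi_0\eta_0$ and $\eta_j^{M_j}\le\phi_0\eta_0$. It follows that $\rot\phi_j\to0$ and $\rot\eta_j\to0$. By \eqref{eq:back}, $\phi_j\eta_j$ equals $\phi_{j-1}$ or $\eta_{j-1}$, so its rotation number tends to zero as well.

\emph{Step three: The commutator.} By (F3), the traces $x_j,y_j,z_j$ of $\phi_j,\eta_j,\phi_j\eta_j$ tend to $2$. Fricke's identity gives
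\[
\tr(\phi_j\eta_j\phi_j^{-1}\eta_j^{-1})=x_j^2+y_j^2+z_j^2-x_jy_jz_j-2\longrightarrow2.
\]
By \eqref{eq:back}, the left side does not depend on $j$; it is the familiar invariant of the Sturmian trace map \cite{BIST}. So it equals $2$, which means that the matrices of $\phi_j$ and $\eta_j$ have a common eigenvector in $\C^2$.

For large $j$, (F3) shows that neither matrix is hyperbolic. They are therefore both elliptic with a common fixed point in the upper half-plane, or both parabolic with a common fixed point on its boundary. In either case they commute. This contradiction shows that $F_0$ and $F_1$ commute.

\emph{Step four: The commuting case.} By (F2), $F_a=\exp(t_aY)+d_a$ with $Y\ne0$, $t_a\in\R$ and $d_a\in\Z$. Put $t=(1-\alpha)t_0+\alpha t_1$.

If $Y$ is elliptic, scale it so that $\exp(sY)$ is conjugate to the translation by $s$, and absorb $d_a$ into $t_a$. Then $t=\rho=0$.

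Otherwise the flow of $Y$ has a fixed point in $\R$. Then $0=\rho=(1-\alpha)d_0+\alpha d_1$, so $d_0=d_1=0$. By balance, $F_W=\exp(sY)$ with $s=t|W|+O(1)$ for the words $W$ of $\Omega_\alpha$. If $t\ne0$, then for large $j$ the maps $\phi_j$ and $\psi_j$ move a non-stationary point of the flow in the same direction, contrary to \eqref{eq:opp}.

So $t=0$ in both cases, and $X=(t_1-t_0)Y$ has the required property.
\end{proof}

\subsection{Monotone families}

\begin{cor}\label{cor:family}
Let $A_0(E),A_1(E)\in SL(2,\R)$ be continuous for $E$ near $E_0$. Let $F_{a,E}$ be continuous lifts, and suppose that their rotation number $\rho(E)$ is nondecreasing.
\begin{enumerate}
\item If $\rho(E_0)\in\Z+\alpha\Z$ and \eqref{eq:res} fails at $E_0$ for every $X$, then $\rho$ is constant on a one-sided neighbourhood of $E_0$.
\item If \eqref{eq:res} holds at $E_0$, then $\rho(E_0)\in\Z+\alpha\Z$. If in addition each $F_{a,E}(x)$ is strictly increasing in $E$, then $\rho(E)\ne\rho(E_0)$ for all $E\ne E_0$.
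\end{enumerate}
\end{cor}

\begin{proof}
(1) Change the lifts so that $\rho(E_0)=0$. By Theorem~\ref{t:rigid}, the pair at $E_0$ is positive or negative. If it is positive, it remains so nearby, and $\rho\ge0$ near $E_0$. By monotonicity, $\rho=0$ just to the left of $E_0$. If it is negative, $\rho=0$ just to the right.

(2) Put $\Phi^s=\exp(sX)\in\widetilde G$, and change the lifts so that $F_{a,E_0}=\Phi^{a-\alpha}$. The sums $s_n=\sum_{i<n}(\omega_i-\alpha)$ lie in $[-1,1]$, and $F_{\omega[0,n),E_0}=\Phi^{s_n}$. Hence $\rho(E_0)=0$ for these lifts.

Let $E>E_0$. By compactness there is $\delta>0$ such that
\[
\Phi^{-s-(a-\alpha)}\circ F_{a,E}\circ\Phi^s\ge\id+\delta\qquad\text{for }|s|\le1,\ a\in\{0,1\}.
\]
The sequence $\Phi^{-s_n}(F_{\omega[0,n),E}(0))$ therefore increases by at least $\delta$ at each step, and $\rho(E)\ge\delta$. The case $E<E_0$ is symmetric.
\end{proof}

\begin{rem*}
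Part (1) reproves the theorem of \cite{BBL}. The Sturmian Hamiltonian with coupling $\lambda\neq0$ has the transfer matrices $\left(\begin{smallmatrix}E-\lambda a&-1\\1&0\end{smallmatrix}\right)$, $a\in\{0,1\}$, and these never commute. Its IDS is continuous and equals $\rho$ for suitable lifts \cite{DS}. Hence every element of $(\Z+\alpha\Z)\cap(0,1)$ is taken on an interval.
\end{rem*}

\section{The labels of Sturmian graphs - Proof of Theorem~\ref{t:DTMP}}\label{s:Sturm}

In this section $\Omega=\Omega_\alpha$ and $w=1$. For solutions $f$ and $\xi$ on a tile, at energies $E$ and $E'$, Green's identity reads
\begin{equation}\label{eq:Green}
(E-E')\langle f,\xi\rangle=\det(f^+,\xi^+)-\det(f^-,\xi^-).
\end{equation}
Off the Dirichlet spectrum of the tile, write $Q_a(x,y)=p_a^-x^2-2b_axy+p_a^+y^2$. Integration by parts shows that the solution with terminal values $x,y$ satisfies
\begin{equation}\label{eq:DtN}
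\partial f(v^-)=b_ay-p_a^-x,\qquad\partial f(v^+)=p_a^+y-b_ax.
\end{equation}
Let $D$ consist of the Dirichlet eigenvalues of the two tiles and the zeros of $b_0$ and $b_1$. By Appendix~\ref{a:Cauchy}, this set is closed and discrete, and it contains the opaque energies.

\subsection{The IDS as a rotation number}

\begin{lem}\label{l:rot}
Let $F_{a,E}$ be continuous lifts of $A_a(E)$ on an interval without opaque energies. Then $F_{a,E}(x)$ is strictly increasing in $E$. For $E\notin D$ the integers $d_a=n_a(E)-\lfloor F_{a,E}(0)\rfloor$ are locally constant, and every word $W$ satisfies
\begin{equation}\label{eq:count}
\Big|n_W(E)-F_{W,E}(0)-\sum_id_{W_i}\Big|\le3.
\end{equation}
In particular, $\Lb N(E)=\rho(E)+(1-\alpha)d_0+\alpha d_1$.
\end{lem}

\begin{proof}
Off $D$, the solution with given left Cauchy data depends continuously on $E$. Take two such solutions with the same nonzero left data, at nearby energies $E>E'$. Then \eqref{eq:Green} gives $\det(f^+,\xi^+)>0$, which means that $F_{a,E}(x)>F_{a,E'}(x)$. Since $D$ is discrete, strict monotonicity extends to the whole interval by continuity.

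Now fix $E\notin D$ and drop it from the notation. By \eqref{eq:DtN}, in the coordinate $z=\cot\pi x$ the map $F_a$ acts by
\[
z\longmapsto z'=p_a^+-\frac{b_a^2}{z+p_a^-}.
\]
It sends $\infty$ to a finite point, so $F_a(0)\notin\Z$. Hence $d_a$ is locally constant. The expression in \eqref{eq:count} is unchanged by a change of lifts, so we may assume that $0<F_a(0)<1$. For $x\notin\Z$ with $F_a(x)\notin\Z$, the difference $\lfloor F_a(x)\rfloor-\lfloor x\rfloor$ then equals $1$ if $z+p_a^-<0$, and $0$ otherwise.

Let $W=W_1\dots W_n$. Choose $x_0\in(0,1)$ so that none of the points $x_i=F_{W_i}(x_{i-1})$ is an integer, and put $z_i=\cot\pi x_i$. The identity
\[
zu^2+Q_a(u,y)=(z+p_a^-)\Big(u-\frac{b_ay}{z+p_a^-}\Big)^2+z'y^2
\]
diagonalizes the form $z_0u_0^2+\sum_{i=1}^nQ_{W_i}(u_{i-1},u_i)$ on the space $u_n=0$. The coefficients are the nonzero numbers $z_{i-1}+p^-_{W_i}$, and exactly $\lfloor x_n\rfloor$ of them are negative. The form of $J_W$ is the restriction to $u_0=0$, so its nonpositive index differs from $\lfloor x_n\rfloor$ by at most one. Together with \eqref{eq:split} and $|x_n-F_W(0)|<1$, this proves \eqref{eq:count}.
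\end{proof}

\subsection{Opaque energies}

Cutting a Sturmian sequence in front of each occurrence of a letter $a$ divides it into words of finitely many types $Y_i$. Let $\kappa_i$ be their frequencies per letter.

\begin{lem}\label{l:opaque}
Suppose that $\Lambda_a(E)$ is a product of lines. Then $E$ is not an accumulation point of $\Sigma$, and
\begin{equation}\label{eq:opaque}
\Lb N(E)=\sum_i\kappa_i\big(n_{Y_ia}(E)-n_a(E)\big).
\end{equation}
The same formula holds with left limits on both sides.
\end{lem}

\begin{proof}
Write $\|f\|_n$ for the $L^2$ norm on the $n$th tile. Suppose that $E_j\in\Sigma$, $E_j\ne E$ and $E_j\to E$. We may assume that $E_j\notin D$.

A continuous $SL(2,\R)$ cocycle over a compact system is uniformly hyperbolic unless some nonzero vector has a bounded two-sided orbit \cite[Thm.~1.2]{DFLY}. If the transfer matrix cocycle at $E_j$ were uniformly hyperbolic, its two exponentially decaying solutions would give a bounded inverse of the Jacobi matrix $J_\omega$. This contradicts \eqref{eq:inv}. So some $\Gamma_{\omega^j}$ carries a nonzero bounded solution $f_j$ at energy $E_j$.

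After shifting and scaling, $\|f_j\|_n\le1$ for all $n$ and $\|f_j\|_0\ge1/2$. Along a subsequence, $\omega^j\to\omega$ and $f_j$ converges on every tile to a solution $f\ne0$ on $\Gamma_\omega$ at energy $E$. Let $\xi$ be any compactly supported solution on $\Gamma_\omega$ at energy $E$. By \eqref{eq:Green}, $\langle f_j,\xi\rangle=0$ for large $j$. Hence $\langle f,\xi\rangle=0$.

Since $\Lambda_a(E)$ is a product, a solution on $\Gamma_a$ can be replaced by one with the same data at one terminal and zero data at the other. This can be done linearly, and so increases the norm by at most a fixed factor $C$. Take positions $r<s$ with $\omega_r=\omega_s=a$. Cutting $f$ off in these two tiles produces a compactly supported solution which equals $f$ between them. Orthogonality gives
\[
\sum_{r<n<s}\|f\|_n^2\le C\big(\|f\|_r^2+\|f\|_s^2\big).
\]
Let $r\to-\infty$ and $s\to\infty$. The right side is bounded, so $f\in L^2$. But then the right side tends to zero, so $f=0$. This contradiction proves the first claim.

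For \eqref{eq:opaque}, take a solution $\xi$ on $\Gamma_a$ with $\xi^-\ne0$ and $\xi^+=0$. Then $\ft(\xi,f)=-\partial\xi(v^-)f(v^-)$ for all $f\in H^1(\Gamma_a)$. If $\xi(v^-)\ne0$, let $S$ be the span of $\xi$. Otherwise let $S$ be spanned by $\xi$ and a function equal to $1$ at $v^-$ and to $0$ at $v^+$; in this case $\ft$ is nondegenerate on $S$. In both cases
\[
H^1(\Gamma_a)=S\oplus S',\qquad S'=\{f:f(v^-)=0,\ \ft(f,S)=0\},
\]
and the elements of $S$ vanish at $v^+$.

For any words $U,V$, possibly empty, $H^1_0(\Gamma_{UaV})$ is therefore a $\ft$-orthogonal sum of two spaces. One consists of the functions supported in $\Gamma_{Ua}$ whose restriction to the distinguished tile lies in $S$. The other consists of those supported in $\Gamma_{aV}$ whose restriction lies in $S'$. The first depends only on $U$, and the second only on $V$. Hence both the nonpositive and the negative index satisfy
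\[
n_{UaV}=n_{Ua}+n_{aV}-n_a.
\]
Apply this at every occurrence of $a$ in a long word, and use Proposition~\ref{p:IDS}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:DTMP}}

If $E$ is neither opaque nor trapped, a solution on $\Gamma_W$ is determined by its Cauchy data at the left end. So $n_W(E)-n_W(E-)\le1$, and $N$ is continuous at $E$ by Proposition~\ref{p:IDS}.

Part (1) follows from Lemma~\ref{l:opaque}, because a punctured neighbourhood of an opaque energy misses $\Sigma$.

Now let $E$ be an energy which is not opaque. Choose $\varepsilon>0$ so that $(E-\varepsilon,E+\varepsilon)$ meets $D$ at most in $E$, and choose continuous lifts on this interval. By Lemma~\ref{l:rot}, $\rho$ is nondecreasing, and there are constants $c_\pm\in\Z+\alpha\Z$ with
\begin{equation}\label{eq:sides}
\Lb N=\rho+c_-\ \text{ on }(E-\varepsilon,E),\qquad\Lb N=\rho+c_+\ \text{ on }[E,E+\varepsilon).
\end{equation}
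At the point $E$ itself we used the continuity of $\rho$ and the right-continuity of $N$. Thus the three conditions $N(E-)\in\G$, $N(E)\in\G$ and $\rho(E)\in\Z+\alpha\Z$ are equivalent.

If $E$ is resonant, Corollary~\ref{cor:family}(2) shows that these conditions hold. It also shows that $N<N(E-)$ to the left of $E$ and $N>N(E)$ to the right. Neither value is taken on an interval, which proves (2).

If $E$ is not resonant and the conditions hold, Corollary~\ref{cor:family}(1) shows that $N$ is constant on one side of $E$. This proves (3).

Finally, $0$ is always a gap label. For $\gamma\in\G$ with $\gamma>0$, put $E=\min\{E':N(E')\ge\gamma\}$, which exists because $N$ is unbounded. Then $N(E-)\le\gamma\le N(E)$. Formula \eqref{eq:exact} now follows from (1)--(3) and Theorem~\ref{t:GLT}. \qed

\subsection{The endpoints of a trapped jump}

If $N$ jumps at $E$, then $N(E-)$ is a gap label exactly when $N$ is constant just to the left of $E$. Likewise, $N(E)$ is a label exactly when $N$ is constant just to the right. The following criterion decides both questions from the two matrices $A_0(E)$ and $A_1(E)$.

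\begin{prop}\label{p:side}
Suppose that $E$ is not opaque and $N(E)\in\G$. Let $F_0,F_1$ be the lifts of $A_0(E),A_1(E)$ with $\rho=0$. Then $N$ is constant just to the left of $E$ if and only if $(F_0,F_1)$ is positive. It is constant just to the right if and only if the pair is negative.
\end{prop}

\begin{proof}
The two statements are symmetric, and we prove the first. Sufficiency follows from \eqref{eq:sides} and the proof of Corollary~\ref{cor:family}(1).

Conversely, suppose that $N$ is constant just to the left of $E$. Take $E'<E$ close to $E$, so that $E'\notin\Sigma\cup D$ and $\rho(E')=0$. Apply Proposition~\ref{p:g} at $E'$, and subtract from the resulting function the function $d_{\omega_0}$ of Lemma~\ref{l:rot}. We obtain $g:\A^R\to\Z$ such that $\int g\,d\mu=0$ and $\rot F_{W,E'}=g\langle W\rangle$ for all $R$-admissible $W$.

By \eqref{eq:Euclid}, for large $j$ the words $U_j$ and $V_j$ begin with the same word $Z$ of length $R$. Both $U_jZ$ and $V_jZ$ occur in $\Omega_\alpha$. Hence every concatenation $W$ of these blocks is $R$-admissible. Moreover, each block $U_j$ contributes the same integer $g_U$ to $g\langle W\rangle$, and each block $V_j$ the same integer $g_V$. Since $\sigma_jg_U+\tau_jg_V=\int g\,d\mu=0$ and $\sigma_j/\tau_j$ is irrational, $g_U=g_V=0$. So $\rot F_{W,E'}=0$ for every such $W$.

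By Lemma~\ref{l:rot}, $F_{a,E'}\le F_a-\delta$ for some $\delta>0$. Suppose that $(F_0,F_1)$ is not positive. Then each point of $\R$ is moved to the left by at least $\delta$ by one of $F_{U_j,E'}$ and $F_{V_j,E'}$. Choosing blocks successively, we find a concatenation $W$ with $F_{W,E'}(0)\le-1$. Then $\rot F_{W,E'}\le-1$, a contradiction.
\end{proof}

\section{Decorated graphs - Proofs of Corollaries~\ref{cor:metric}--\ref{cor:disc}}\label{s:dec}

For a decorated graph and $E=k^2$ we have
\[
A_a=B\begin{pmatrix}1&0\\-m_a&1\end{pmatrix},\qquad B=\begin{pmatrix}\cos kL&k^{-1}\sin kL\\-k\sin kL&\cos kL\end{pmatrix}.
\]

\begin{proof}[Proof of Corollary~\ref{cor:metric}]
By the continuity of $\Lambda_a$, the formula above holds wherever $m_a$ is finite. It sends $(1/m_a,1)$ to $B(1/m_a,0)$. So at a pole of $m_a$ the plane $\Lambda_a$ contains $((0,1),0)$. It is then a product, and every solution on the tile vanishes at the base.

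An energy $E\le0$ has $N(E)=0$, so it is not resonant by Theorem~\ref{t:DTMP}(2). Let $k>0$. Condition \eqref{eq:res} implies that
\[
\pm e^X=A_0^{-1}A_1=\begin{pmatrix}1&0\\m_0-m_1&1\end{pmatrix}.
\]
If $m_0\ne m_1$, this forces $X=\left(\begin{smallmatrix}0&0\\m_0-m_1&0\end{smallmatrix}\right)$, and \eqref{eq:res} is equivalent to (R2). If $m_0=m_1$, then either $X=0$, which gives (R2) with $m_0=m_1=0$, or $X$ has eigenvalues $\pm i\pi n$, which gives (R1). Conversely, under (R1) we can write $A_0=A_1=\pm e^{-\alpha X}$ with such an $X$, and \eqref{eq:res} follows. Under (R2) the nilpotent matrix above works.

A Kirchhoff eigenfunction of a decoration which vanishes at the base is the same thing as a nonzero solution on the tile with zero Cauchy data. Its copies make $N$ jump. Since $\G$ is dense, labels are then missing.

Suppose now that there is no such eigenfunction and that $m_0\not\equiv m_1$. For $E<0$ we have $m_a\le0$, with equality only for a one-point decoration. So $(1-\alpha)m_0+\alpha m_1\not\equiv0$. The zeros of this function, the zeros of $m_0-m_1$, and the poles of $m_0$ and $m_1$ form a countable set which does not depend on $L$. At each energy of this set, (R1) and (R2) hold for only countably many $L$.

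It remains to exclude jumps at a pole $E$. Consider two consecutive bases whose $m$-function has a pole at $E$. They are separated by $j$ horizontal edges and $j-1$ decorations with a common finite value $m$ of the $m$-function. Every solution vanishes at both bases. So it vanishes on the horizontal path between them, unless the upper right entry of
\[
B\left(\begin{pmatrix}1&0\\-m&1\end{pmatrix}B\right)^{j-1}
\]
is zero. This entry is analytic in $L$ and equals $jL+O(L^2)$, so it vanishes for only countably many $L$. For all other $L$, a solution on $\Gamma_W$ vanishes on the horizontal path between the first and the last such base. Since $E$ is not trapped, it also vanishes on the decorations strictly between them. The multiplicity of $E$ is thus bounded independently of $W$, and $N$ is continuous at $E$. Now apply \eqref{eq:exact}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comb}]
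Here $m_0=0$, $m_1=k\tan k\ell$, and no energy is trapped. Both (R1) and (R2) require $k=\pi j/\ell$ for an integer $j\ge1$. At such a $k$, one of them holds if and only if $jL/\ell\in\Z+\alpha\Z$.

To find the label at this $k$, split off the functions on the teeth which vanish at the base. Each tooth contributes $j$ to $n_W$. Since $m_1=0$, the form on the orthogonal complement is that of the undecorated line. Hence $\Lb N=\alpha j+jL/\ell$, that is, $N=j/\ell$.

The opaque energies are $E_i=((i+\frac12)\pi/\ell)^2$. At $E_i$, each tooth carries a solution $\xi$ which vanishes at its base and has nonzero derivative there. Extend it by zero. Then $\ft(\xi,\xi)=0$, and the $\ft$-orthogonal complement of $\xi$ consists of the functions vanishing at that base. Imposing a Dirichlet condition at an interior base therefore preserves the nonpositive index and lowers the negative index by one.

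Do this at the bases of all teeth. The graph falls apart into teeth and into intervals of lengths $cL$ and $(c+1)L$. Their frequencies are $\alpha$, $\kappa$ and $\kappa'$ respectively \cite[Lem.~4.3]{BS1}, and $\kappa+\kappa'=\alpha$. A tooth has $i+1$ eigenvalues $\le E_i$, of which $i$ are below $E_i$. An interval of length $sL$ has $\lfloor st_i\rfloor$ eigenvalues $\le E_i$, of which $\lceil st_i\rceil-1$ are below $E_i$. Summing gives $N(E_i)=\gamma_i^+$ and $N(E_i-)=\gamma_i^-$. The formula for $\GL(N)$ follows from \eqref{eq:exact}.

If $L/\ell\in\Q+\alpha\Q$, some $j$ satisfies $jL/\ell\in\Z+\alpha\Z$, and then $j/\ell\in\G$ is missing. Otherwise there is no such $j$. In that case all $t_i$ are irrational, so $\gamma_i^-=\gamma_i^+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disc}]
On a finite connected equilateral graph, the map $k^2\mapsto1-\cos k$ identifies the Kirchhoff eigenvalues in $[0,\pi^2)$ with the eigenvalues of the normalized Laplacian in $[0,2)$, including multiplicities \cite{vB}, \cite[Thm.~3.1]{BS1}. The eigenvalue $2$ is at most simple. Therefore
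\[
\Vb N^\Delta(1-\cos k)=\Lb N(k^2)\quad(0\le k<\pi),\qquad\Lb N(\pi^2-)=\Vb.
\]
This gives the formula for $\GL(N^\Delta)$. The inclusion follows from Theorem~\ref{t:GLT} and from $0,\Vb\in\SG^{(0)}$.

In the Sturmian case, the interval $(0,\pi^2)$ contains finitely many opaque or trapped energies. Since $L=1$, condition (R2) never holds there, and (R1) can hold only at the finitely many zeros of $m_0-m_1$. Theorem~\ref{t:DTMP} gives the second claim.

On a unit edge from $v$ to $u$, a solution has outgoing derivative $k(f(u)-f(v)\cos k)/\sin k$ at $v$. By Cramer's rule, $m_ak^{-1}\sin k$ is therefore a rational function of $\cos k$ with rational coefficients. If (R1) holds, then $m_0=m_1$ makes $\cos k$ algebraic. Hence $\cos(\pi n\alpha)$ is algebraic, and so is $e^{i\pi\alpha}$. For algebraic irrational $\alpha$, the number $e^{i\pi\alpha}=(-1)^\alpha$ is transcendental by the Gelfond--Schneider theorem.
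\end{proof}

\appendix

\section{Proof of Proposition~\ref{p:IDS}}\label{a:IDS}

Call $\omega\in\Omega$ \emph{generic} if every word occurs in $\omega_0\omega_1\dots$ with the frequency prescribed by $\mu$. Almost every $\omega$ is generic, and every $\omega$ is generic if $\Omega$ is uniquely ergodic.

Let $h$ be a real function on words with $|h(UV)-h(U)-h(V)|\le C$, and let $\omega$ be generic. Cut $\omega[0,j)$ into blocks of length $n$ and at most two shorter words, and average over the $n$ possible positions of the cuts. This shows that all limit points of $h(\omega[0,j))/j$ lie within $C/n$ of
\[
\frac1n\int h(\omega'[0,n))\,d\mu(\omega').
\]
So the limit exists, and these integrals approximate it with error at most $C/n$.

For $h(W)=F_W(0)$ this gives the existence and continuity of $\rho$ used in Section~\ref{s:rot}. For $h(W)=n_W(E)$ the estimates are uniform for bounded $E$, by \eqref{eq:add}. This gives the locally uniform convergence, and hence the right-continuity of $N$.

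Suppose that an open interval misses $\Spec(H_\omega)$. Dirichlet conditions at two junctions change the resolvent by an operator of rank at most $2w$. So $\Gamma_{\omega[0,j)}$ has at most $2w$ eigenvalues in the interval, and $N$ is constant there.

Conversely, let $E\in\Spec(H_\omega)$ and $\varepsilon>0$. Cutting off a Weyl sequence gives a compactly supported $f$ in the operator domain with $\|(H_\omega-E)f\|<\varepsilon\|f\|$. A word whose graph contains the support of $f$ in its interior has positive frequency. So $f$ has a positive density of copies with disjoint supports, and $N(E+\varepsilon)>N(E-\varepsilon)$. \qed

\section{Proof of Lemma~\ref{l:Cauchy}}\label{a:Cauchy}

The lemma is an instance of the general theory of Cauchy data spaces; see \cite{BFS} for a version on trees. We give a direct proof.

By \eqref{eq:Green} with $E=E'$, the space $\Lambda_a(E)$ is isotropic for a nondegenerate skew form on $\R^4$. Its dimension is therefore at most two. Off the Dirichlet spectrum it is exactly two.

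Let $E_j\to E$ with $E_j\ne E$, and let $f_j$ be solutions at $E_j$ whose Cauchy data converge. Suppose that $\|f_j\|\to\infty$ along a subsequence. Then a further subsequence of $f_j/\|f_j\|$ converges to a solution $\xi$ at $E$, of norm one and with zero Cauchy data. But \eqref{eq:Green} gives $\langle f_j,\xi\rangle=0$, which is absurd. So the $f_j$ are bounded, and a subsequence converges to a solution at $E$. Hence every limit of the spaces $\Lambda_a(E_j)$ is contained in $\Lambda_a(E)$. Taking $E_j$ off the Dirichlet spectrum shows that $\Lambda_a(E)$ is a plane, and continuity follows.

If this plane is a graph over the left data, isotropy says that the matrix has determinant one. Otherwise it contains a vector $(0,y)$ with $y\ne0$. Isotropy then forces all right data to be parallel to $y$. So the plane also contains a nonzero vector $(x,0)$, and it is a product of lines.

Off the Dirichlet spectrum, \eqref{eq:DtN} shows that the second case occurs exactly when $b_a(E)=0$. The function $b_a$ is meromorphic. Since the tile is connected, the maximum principle gives $b_a(E)>0$ for $E<\inf q$. Its zeros therefore form a closed discrete set. \qed

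\end{document}
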